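\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\db}{\overline\partial}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tP}{\widetilde\Phi}
\newcommand{\ts}{\widetilde s}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf The direct scattering problem for square integrable perturbations of Kadomtsev-Petviashvili multi line solitons}

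\vskip 10pt
Claude. Autonomous unpublished manuscript
\vskip 10pt
{\bf Abstract}
\end{center}

\begin{quote}\small
We construct the continuous scattering data of the heat operator whose potential is a $\mathrm{Gr}(N,M)_{\ge0}$ KPII soliton plus an arbitrary real function in $L^2(\RR^2)$. No smallness, smoothness or further decay is assumed. Jost solutions need not exist in this class, and we replace them by eigenfunctions normalized at a base point. The resulting forward scattering transform is norm continuous on all of $L^2$ and satisfies a Plancherel identity. The Liouville theorem behind the construction fails in $L^p$ for every $p>2$.
\end{quote}

\section{Introduction}

The KPII equation
\[
(-4u_{x_3}+u_{x_1x_1x_1}+6uu_{x_1})_{x_1}+3u_{x_2x_2}=0
\]
has a family of regular, nondecaying solutions, the {\bf $\mathrm{Gr}(N,M)_{\ge0}$ KP solitons} \cite{K17}. Fix $\kappa_1<\dots<\kappa_M$ and a real $N\times M$ matrix $A$ of rank $N$ whose maximal minors $\Delta_J(A)$, $J=\{j_1<\dots<j_N\}$, are nonnegative. Put $\theta(x,\lambda)=\lambda x_1+\lambda^2x_2$. At $x_3=0$ the soliton is
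\[
u_0=2\partial_{x_1}^2\ln\tau,\qquad \tau=\sum_J\Delta_J(A)E_J,\qquad E_J=\prod_{l<m}(\kappa_{j_m}-\kappa_{j_l})\prod_{j\in J}e^{\theta(x,\kappa_j)}.
\]
The direct scattering problem for the perturbed soliton $u_0+v$ is the spectral analysis of
\begin{equation}\label{E:heat}
(\cL+v)\Phi=0,\qquad \cL=-\partial_{x_2}+\partial_{x_1}^2+u_0 .
\end{equation}

Boiti, Pempinelli and Pogrebkov found the Green function of $\cL$ and the algebraic structure of the scattering data \cite{BP12,BP14}. Building on their work, Wu \cite{Wu21} constructed the Jost solutions and the continuous scattering data $s_c$. There, all $\Delta_J(A)$ are positive, $\partial^kv\in L^1\cap L^\infty$ for $|k|\le2$, and $v$ is small. Away from the $\kappa_j$, a weighted $L^2$ norm of $s_c$ is bounded by these norms of $v$. The later inverse theory \cite{Wu24,Wu25} also assumes total positivity and small, smooth, localized $v$.

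More is known for $u_0=0$. After the $\db$ formulation of \cite{ABF83} and the small data theory of \cite{W87}, Grinevich \cite{G97} treated large real potentials with exponential decay. Recently Chen \cite{C26} proved a Plancherel identity for large real $v\in L^2$ satisfying a localization condition, such as $v\in L^{3/2,4}$. He also showed that $v\mapsto s_c$ is not continuous in the $L^2$ norm, because a small, distant tail can rotate the phase of $s_c$ by a fixed amount. For the defocusing Davey-Stewartson II equation, in contrast, the scattering transform extends to all of $L^2$ \cite{NRT20}.

Our goal is such an $L^2$ theory for \eqref{E:heat}. For every $\mathrm{Gr}(N,M)_{\ge0}$ soliton and every real $v\in L^2(\RR^2)$ we prove the following.
\begin{enumerate}
\item For each nonreal $\lambda$, the real solutions of \eqref{E:heat} which grow like $e^{\theta(x,\lambda)}$, up to a factor $|x|^\delta$ with $\delta<1$, form a plane $\cJ_\lambda(v)$ (Theorem \ref{T:plane}). A Jost solution may fail to exist (Proposition \ref{P:sharp}).
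\item There is a unique pair $(\tP,\ts)$ such that $\Re\tP$ and $\Im\tP$ span $\cJ_\lambda(v)$ for almost every $\lambda$, and
\[
\tP(0,\lambda)=1,\qquad \partial_{\overline\lambda}\tP=\ts(\lambda)\,\big(\overline{\tP}-\tP\big).
\]
For $v\in L^1\cap L^2$, $\ts$ equals $s_c$ times a factor of modulus one (Theorem \ref{T:data}).
\item The map $v\mapsto\ts$ is norm continuous from $L^2(\RR^2)$ to $L^2(\CC_+,\lambda_I\,d\lambda)$, and
\begin{equation}\label{E:planch}
\int_{\RR^2}v^2\,dx=16\int_{\CC_+}|\ts(\lambda)|^2\lambda_I\,d\lambda+4\sum_{k=1}^{M-1}(\kappa_{k+1}-\kappa_k)F_k(v),
\end{equation}
where the $F_k$ are nonnegative, convex and continuous on $L^2$ (Theorem \ref{T:planch}).
\end{enumerate}
In particular $\|\ts\|\le\frac14\|v\|_{L^2}$ for every soliton, with no neighbourhood of the $\kappa_j$ removed. For $u_0=0$, \eqref{E:planch} is the identity of \cite{C26} without the localization condition, and the normalization at the origin removes the discontinuity found there. Our results concern the eigenfunction and the continuous data. We do not extend the norming constants or the Cauchy integral equation of \cite{Wu21} to $L^2$, and we do not treat the inverse problem.

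Several ideas come from elsewhere. Lemma \ref{L:liouville} is a parabolic counterpart of the Liouville theorem of Brown and Uhlmann \cite{BU97}. Lemma \ref{L:positive} is suggested by nonintersecting Brownian paths \cite{KM59,KT07}: for $u_0=0$ the Green function is the extended sine kernel. Identity \eqref{E:planch} is modelled on the sum rules of \cite{ZF71,KS03}. The similarity principle is due to Bers and Vekua \cite{V62}.

The paper is arranged as follows. Section \ref{S:eigen} proves the Liouville theorem and constructs $\cJ_\lambda(v)$. Section \ref{S:sd} proves \eqref{E:planch} for $v\in C_c^\infty$ and then constructs $(\tP,\ts)$ for $v\in L^2$. Section \ref{S:planch} proves norm continuity, and with it \eqref{E:planch} in general.

\smallskip\noindent{\bf Notation.} All perturbations are real. We write $x=(x_1,x_2)$, $\partial_j=\partial_{x_j}$, $\jx=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$. The parameter $\lambda=\lambda_R+i\lambda_I$ lies in the upper half plane $\CC_+$; the lower half plane is reached by conjugation. Further, $\partial=\partial_\lambda$, $\db=\partial_{\overline\lambda}$, $d\lambda$ is area measure, and $\cE=\cE_\lambda(x)=|e^{\theta(x,\lambda)}|$. Constants in estimates for $\cL$ depend only on $N$, on a bound for the $|\kappa_j|$, on the exponents involved, and on a compact subset of $\CC_+$ containing $\lambda$.

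\section{Direct Problem : the eigenfunction}\label{S:eigen}

Let $\mu_J=\Delta_J(A)E_J/\tau$ and $\chi_J=\prod_{j\in J}(1-\kappa_j/\lambda)$. The $\mu_J$ are nonnegative, sum to $1$, and have bounded derivatives. The {\bf Sato eigenfunction} and its adjoint are
\[
\varphi(x,\lambda)=e^{\theta}\sum_J\mu_J\chi_J,\qquad \psi(x,\lambda)=e^{-\theta}\sum_J\mu_J\chi_J^{-1}.
\]
We use the following facts, valid for all $\mathrm{Gr}(N,M)_{\ge0}$ solitons; see \cite{BP14} and \cite[Lemmas 2.2, 2.3]{Wu21}. First, $\cL\varphi=0$ and $\cL^\dagger\psi=0$. Second, $\varphi(x,\zeta)\psi(x',\zeta)$ has at most simple poles at the $\kappa_j$, and its residues $r_j(x,x')$ satisfy $\sum_jr_j=0$. Third, for real $\zeta_0>\kappa_M$, the {\bf Green function} of $\cL$ is the real kernel $\cG=-\cH+K$, where
\begin{equation}\label{E:green}
\begin{split}
\cH(x,x')&=\frac{1_{x_2>x_2'}}{2\pi i}\int_{\zeta_0-i\infty}^{\zeta_0+i\infty}\varphi(x,\zeta)\psi(x',\zeta)\,d\zeta,\\
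K(x,x',\lambda)&=\frac1\pi\Im\int_{\zeta_0}^{\lambda}\varphi(x,\zeta)\psi(x',\zeta)\,d\zeta .
\end{split}
\end{equation}
The second path lies in $\CC_+$. This is the formula of \cite[Lemma 2.3]{Wu21} with the contour moved to the right of the poles. Here $\cH\ge0$ is the heat kernel of $-\cL$ and $K$ is smooth. The kernel $\cG$ is a fundamental solution for $\cL$ in $x$ and for $\cL^\dagger$ in $x'$.

\begin{lemma}\label{L:phase}
We have $C^{-1}\cE\le|\varphi|\le C\cE$, and each $x$-derivative of $\varphi$ is $O(\cE)$. If $\partial_1\varphi/\varphi=a+ib$, then $b\ge\lambda_I$.
\end{lemma}

\begin{proof}
The upper bounds are clear. With $f_n=\sum_jA_{nj}e^{\theta(x,\kappa_j)}$ and $f=(f_1,\dots,f_N)$ we have $\tau=\Wr(f)$ and $\lambda^N\varphi=\Wr(f,e^\theta)/\tau$. Jacobi's identity $\Wr(\Wr(f,g),\Wr(f,h))=\Wr(f)\Wr(f,g,h)$, with $g=e^{\overline\theta}$ and $h=e^\theta$, gives
\[
\Im(\overline\varphi\,\partial_1\varphi)=\lambda_I\cE^2\sum_J\mu_J|\chi_J|^2 .
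\]
The right side is at least $c\,\cE^2$ and the left side is at most $C\cE|\varphi|$, which bounds $|\varphi|$ from below. By Jensen's inequality the right side is also at least $\lambda_I|\varphi|^2$.
\end{proof}

Write $x-x'=(X,Y)$ and $Z=X+2\lambda Y$, so that $|Z|$ is comparable to $|x-x'|$. For $u_0=0$, bounds of the following kind appear in \cite{C26}.

\begin{proposition}\label{P:green}
For $Y\ne0$,
\[
|\cG|\le\frac{C\,\cE(x-x')}{|Z|+|Y|^{1/2}},\qquad
\Big|\cG-\frac1\pi\Im\frac{\varphi(x,\lambda)\psi(x',\lambda)}Z\Big|\le\frac{C\,\cE(x-x')}{|Z|^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{E:green}, $\cG=-\frac1\pi\Im\int_\lambda^\infty\varphi\psi\,d\zeta$ along a path in $\CC_+$. For $Y>0$ the path ends in the sector $\frac\pi4<\arg\zeta<\frac{3\pi}4$. For $Y<0$ it ends horizontally, and it may end in either direction, since $\varphi\psi$ is real on $\RR$ and $\sum r_j=0$. Write
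\[
\varphi(x,\lambda+t)\psi(x',\lambda+t)=e^{\theta(x-x',\lambda)}e^{h(t)}R(\lambda+t),\qquad h(t)=tZ+t^2Y .
\]
The functions $R$ and $R'$ are bounded on $\Im\zeta\ge\lambda_I/2$, uniformly in $x,x'$.

Assume $\Re Z\ge0$; otherwise replace the paths below by their images under $t\mapsto-\overline t$. For $Y>0$ take $t=re^{2\pi i/3}$, $r\ge0$. For $Y<0$ take $t=-r-im$ with $m=\min(r,\lambda_I/2)$. In the latter case
\[
\Re h=-r\Re Z-|Y|(r^2+2\lambda_Im-m^2),\qquad 2\lambda_Im-m^2+\tfrac12r^2\ge\lambda_Ir .
\]
So in both cases $\Re h\le-\frac12(r|Z|+r^2|Y|)$. This gives the first bound, with $C$ an absolute multiple of $\sup|R|$. Next, $Ze^h=(e^h)'-2tYe^h$ yields
\[
Z\int e^hR\,dt=-R(\lambda)-\int e^h(R'+2tYR)\,dt=-R(\lambda)+O(|Z|^{-1}),
\]
because $|Y|\le|Z|/2\lambda_I$. This is the second bound.
\end{proof}

From now on $2<p<\infty$, $\frac1q=\frac1p+\frac12$, and $L^p_\gamma=\{f:\ f/(\cE\jx^\gamma)\in L^p\}$. Suppose $(\cL+v)f=g$ on a disc $B'$ of radius $2$, with $f\in L^p$ and $v,g\in L^2$. Then on the concentric unit disc $B$,
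\begin{equation}\label{E:local}
\|f\|_{W^{2,1}_2(B)}+\|f\|_{C^{1/4}(B)}\le C\big(\|f\|_{L^p(B')}+\|g\|_{L^2(B')}\big),
\end{equation}
where $C$ also depends on a bound for $\|v\|_2$. This follows by iterating the interior parabolic estimates and embeddings \cite{LSU68}; each step lowers $1/p$ by $\frac23-\frac12$.

\begin{lemma}[Liouville theorem]\label{L:liouville}
Let $v\in L^2$. If $f\in L^p_0$ solves \eqref{E:heat}, then $f=0$.
\end{lemma}

\begin{proof}
\underline{\emph{Step 1 (Variation of constants).}} We may take $f$ real. Since $b>0$, there is a unique complex function $\alpha$ with
\[
f=\Re(\alpha\varphi),\qquad \partial_1f=\Re(\alpha\,\partial_1\varphi),
\]
and $|\alpha|$ is comparable to $(|f|+|\partial_1f|)/\cE$. Put $g=-\cL f$ and $G=|g/\varphi|$.

For the moment let $f$ be any smooth real function. The two relations give $\varphi\,\partial_1\alpha=i\sigma$ with $\sigma$ real. Then $\cL\varphi=0$ gives $\Re(\varphi\,\partial_2\alpha)=g-b\sigma=:n$. Hence the Jacobian of $\alpha$ is
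\begin{equation}\label{E:jac}
\mathrm J:=\Im(\overline{\partial_1\alpha}\,\partial_2\alpha)=b|\partial_1\alpha|^2-\sigma g/|\varphi|^2\ge\lambda_I|\partial_1\alpha|^2-|\partial_1\alpha|\,G .
\end{equation}
The real part of $\varphi\,\partial_2\partial_1\alpha=\varphi\,\partial_1\partial_2\alpha$ reads
\[
b\,\Im(\varphi\,\partial_2\alpha)=\sigma\Im(\partial_2\varphi/\varphi)+an-\partial_1n .
\]
Therefore, with $P=-in/(b\varphi)$,
\begin{equation}\label{E:PQ}
\partial_2\alpha=\partial_1P+Q,\qquad |P|+|Q|\le C(|\partial_1\alpha|+G).
\end{equation}

Let $V$ be a smooth vector field on $\CC$ with $V(0)=0$ and bounded derivative. With $z\times z'=\Im(\overline zz')$,
\[
\dv V(\alpha)\,\mathrm J=\partial_1(V(\alpha)\times\partial_2\alpha)-\partial_2(V(\alpha)\times\partial_1\alpha).
\]
Integrate against $\eta\in C_c^\infty$, insert \eqref{E:PQ}, and integrate by parts once more. This gives
\begin{equation}\label{E:null}
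\Big|\int\eta\,\dv V(\alpha)\,\mathrm J\Big|\le C_V\int(|\nabla\eta|+|\partial_1^2\eta|)(|\alpha|+|\partial_1\alpha|)(|\partial_1\alpha|+G).
\end{equation}
By mollification, \eqref{E:PQ} and \eqref{E:null} hold for $f\in W^{2,1}_{2,\rm loc}$, with $\mathrm J$ defined by the middle expression in \eqref{E:jac}.

\underline{\emph{Step 2 (An energy bound).}} For our solution $g=vf$, so $G\le|v||\alpha|$. By \eqref{E:local}, $f/\cE$ is bounded, so $G\in L^2$. Also $\alpha$ and $\partial_1\alpha$ are uniformly locally in $L^2$, and H\"older's inequality gives
\begin{equation}\label{E:avg}
\int_{B_R}|\alpha|^2\le CR^{2-4/p},\qquad R\ge1 .
\end{equation}
Thus \eqref{E:null} extends to $\eta=\langle x/R\rangle^{-4}$, for which $|\nabla\eta|+|\partial_1^2\eta|\le C\eta/R$ and $R^{-2}\int\eta|\alpha|^2\to0$.

Taking $V(z)=z$ and $R$ large, we obtain
\[
\int\eta|\partial_1\alpha|^2\le C\|G\|_2^2+CR^{-2}\int\eta|\alpha|^2 .
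\]
So $\partial_1\alpha\in L^2$. Letting $R\to\infty$ in \eqref{E:null} now shows that $\int\dv V(\alpha)\,\mathrm J=0$ for every $V$. Choose $V(z)=z\ln(1+|z|^2/\epsilon^2)/(2|z|^2)$, whose divergence is $(\epsilon^2+|z|^2)^{-1}$. With $N_\epsilon=(\epsilon^2+|\alpha|^2)^{1/2}$, \eqref{E:jac} gives
\[
\|\partial_1\alpha/N_\epsilon\|_2\le\|v\|_2/\lambda_I\qquad\text{for all }\epsilon>0 .
\]

\underline{\emph{Step 3 (Conclusion).}} Let $\rho=\ln(N_\epsilon/\epsilon)\ge0$ and $k=|\partial_1\alpha|/N_\epsilon+|v|$. Then $|\partial_1\rho|\le k$. By \eqref{E:PQ} and the chain rule, justified by the same mollification,
\[
\partial_2\rho=\partial_1P'+Q',\qquad |P'|\le Ck,\quad|Q'|\le C(k+k^2).
\]
Let $\widetilde\rho$ be the convolution of $\rho$ with a fixed nonnegative mollifier supported in $B_1$. Then $\|\nabla\widetilde\rho\|_2\le C$, uniformly in $\epsilon$. Hence the means of $\widetilde\rho$ over $B_1$ and over $B_R$ differ by at most $C\sqrt{\ln R}$ for $R\ge2$.

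Take $\epsilon=R^{-2/p}$. By \eqref{E:avg} and the concavity of $\ln$, the mean over $B_R$ is bounded. If $\alpha\ne0$ on a subset of $B_1$ of positive measure, the mean over $B_1$ is at least $c\ln R-C$. This is a contradiction for large $R$. The same argument applies to any unit disc, so $\alpha=0$.
\end{proof}

By Proposition \ref{P:green} and the Hardy-Littlewood-Sobolev inequality, $\cG:L^q_0\to L^p_0$ is bounded. For growing functions we put $z'=x_1'+2\lambda x_2'$ and use
\[
\widehat\cG=\cG+\frac{1_{|x'|\ge1}}\pi\Im\frac{\varphi(x,\lambda)\psi(x',\lambda)}{z'},\qquad
|\widehat\cG|\le C\,\frac{\cE(x-x')}{|x-x'|}\,\frac{\jx}{\langle x'\rangle}.
\]
The bound follows from the second estimate of Proposition \ref{P:green} if $|x'|\ge2\jx$, and from the first otherwise. By the Stein-Weiss inequality \cite{SW58}, $\widehat\cG:L^q_\gamma\to L^p_\gamma$ is bounded for $2/p<\gamma\le1$.

Consequently $\cG v$ on $L^p_0$ and $\widehat\cG v$ on $L^p_\gamma$ have norm at most $C\|v\|_2$. They are compact for $v\in C_c^\infty$, since the kernels are weakly singular and have $L^p$ tails. So they are compact for all $v\in L^2$. We shall also use the following consequence of H\"older's inequality, in which the weights may depend on $n$ through a convergent sequence $\lambda_n$:
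\begin{equation}\label{E:star}
v_n\to v\text{ in }L^2,\quad \|f_n\|_{L^p_\gamma}\le C,\quad f_n\to0\text{ in }L^p_{\rm loc}\quad\Longrightarrow\quad\|v_nf_n\|_{L^q_\gamma}\to0 .
\end{equation}

\begin{lemma}\label{L:invert}
The operator $1+\cG v$ is invertible on $L^p_0$. Its inverse is uniformly bounded for $(\lambda,v)$ in compact subsets of $\CC_+\times L^2$.
\end{lemma}

\begin{proof}
Invertibility follows from Lemma \ref{L:liouville} and the Fredholm alternative. Suppose $(\lambda_n,v_n)\to(\lambda,v)$, $\|f_n\|=1$ and $\|f_n+\cG v_nf_n\|\to0$. The functions $\cG v_nf_n$ are bounded in $W^{2,1}_{q,\rm loc}$, so a subsequence of $f_n$ converges in $L^p_{\rm loc}$. The limit is zero by Lemma \ref{L:liouville}. Then \eqref{E:star} gives $\|f_n\|\to0$, which is absurd.
\end{proof}

\begin{definition}
The {\bf Jost plane} $\cJ_\lambda(v)$ is the space of real solutions of \eqref{E:heat} with $|f|\le C\cE\jx^\delta$ for some $\delta<1$. A {\bf Jost solution} is a solution $\Phi$ with $\Phi-\varphi=o(\cE)$ as $|x|\to\infty$.
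\end{definition}

\begin{theorem}\label{T:plane}
Let $u_0$ be a $\mathrm{Gr}(N,M)_{\ge0}$ KP soliton, $v\in L^2$ and $\lambda\in\CC_+$.
\begin{enumerate}
\item[(i)] $\dim\cJ_\lambda(v)=2$. Each element is $O(\cE\jx^\delta)$ for every $\delta>0$, and no nonzero element is $O(\cE\jx^{-\delta})$ for any $\delta>0$.
\item[(ii)] Let $(\lambda_n,v_n)\to(\lambda,v)$ in $\CC_+\times L^2$ and $0\ne f_n\in\cJ_{\lambda_n}(v_n)$. Along a subsequence, suitable multiples of $f_n$ converge locally uniformly to a nonzero element of $\cJ_\lambda(v)$.
\item[(iii)] If also $v\in L^q$ for some $q<2$, there is a unique Jost solution $\Phi$. Its real and imaginary parts span $\cJ_\lambda(v)$. In the locally uniform topology, $\Phi$ is continuous in $(\lambda,v)\in\CC_+\times(L^q\cap L^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $2/p<\gamma\le1$ and $\mathcal V=\{\Re(c\varphi):c\in\CC\}\subset L^p_\gamma$. We first show that a real $f\in L^p_\gamma$ with $\cL f=0$ lies in $\mathcal V$. Let $\eta_R=\eta(\cdot/R)$ be a standard cutoff. Then $\eta_Rf=\cG\cL(\eta_Rf)$, so $\eta_Rf-\widehat\cG\cL(\eta_Rf)\in\mathcal V$. By H\"older's inequality and interior estimates,
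\[
\|\cL(\eta_Rf)\|_{L^q_\gamma}\le C\,\big\|1_{|x|\ge R}(|f|+|\partial_1f|)\big\|_{L^p_\gamma}\to0 .
\]
Hence $f\in\mathcal V$.

It follows that the real solutions of \eqref{E:heat} in $L^p_\gamma$ form the kernel of
\[
1+\widehat\cG v:\ L^p_\gamma\to L^p_\gamma/\mathcal V,
\]
a Fredholm operator of index $2$. For $h\in L^p_0$ and $f=(1+\cG v)^{-1}h$ we have $(1+\widehat\cG v)f-h\in\mathcal V$. So the range is dense, hence everything, and the kernel has dimension $2$.

By \eqref{E:local}, elements of the kernel are $O(\cE\jx^\gamma)$ and lie in $L^{p'}_1$ for all $p'\ge p$. Thus the kernels coincide for all admissible $(p,\gamma)$, and they equal $\cJ_\lambda(v)$. The last assertion of (i) is Lemma \ref{L:liouville}.

(ii) Normalize $f_n$ in $L^4_1$. By \eqref{E:local} a subsequence converges locally uniformly to some $f\in\cJ_\lambda(v)$. Write $f_n=\Re(c_n\varphi)-\widehat\cG v_nf_n$. If $f=0$, the last term tends to zero in norm by \eqref{E:star}. Then $c_n\to0$ and $\|f_n\|\to0$, a contradiction.

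(iii) We may assume $q>1$. Put $\Phi=\varphi-(1+\cG v)^{-1}\cG(v\varphi)$, so that $\Phi-\varphi\in L^p_0$ and $(\cL+v)(\Phi-\varphi)=-v\varphi$. By \eqref{E:local}, $\Phi-\varphi=o(\cE)$. Since $b\ge\lambda_I$, $\Re(c\Phi)$ is $o(\cE)$ only for $c=0$. So $\Re\Phi$, $\Im\Phi$ form a basis of $\cJ_\lambda(v)$, and $\Phi$ is unique. Continuity follows from Lemma \ref{L:invert}, \eqref{E:local} and uniqueness.
\end{proof}

The exponent $2$ is the threshold in both (i) and (iii).

\begin{proposition}\label{P:sharp}
Fix any $\mathrm{Gr}(N,M)_{\ge0}$ soliton and any $\lambda\in\CC_+$. There is a smooth $v=O(\jx^{-1})$ for which \eqref{E:heat} has a nonzero solution $f=O(\cE\jx^{-1})$. There is also a smooth $v\in L^2$ for which no Jost solution exists.
\end{proposition}

\begin{proof}
Let $\Theta=\arg\varphi$ and $y=\Theta+\sin\Theta\cos\Theta$, so that $\partial_1y=2b\cos^2\Theta$. By Lemma \ref{L:phase} the derivatives of $y$ are bounded, and $1+y^2+x_2^2$ is comparable to $\jx^2$. Put $H=h(1+y^2+x_2^2)$ with $h>0$. Then $f=H\Re\varphi$ solves \eqref{E:heat} with
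\[
v=\frac{\partial_2H-\partial_1^2H}H-4b\,\frac{H_y}H\,(a\cos^2\Theta-b\sin\Theta\cos\Theta).
\]
The choice $h(t)=t^{-1/2}$ gives the first example. The choice $h(t)=1/\ln(1+t)$ gives $v=O(1/(\jx\ln(1+\jx)))\in L^2$ and $0\ne f=o(\cE)$. If a Jost solution existed, $f$ would equal $\Re(c\Phi)$ with $c\ne0$, which is not $o(\cE)$.
\end{proof}

\section{Direct Problem : scattering data}\label{S:sd}

We start with $v\in C_c^\infty$ and work on $L^2(B)$, where $B$ is a disc containing all supports in question. By Proposition \ref{P:green}, $\cG$ is Hilbert-Schmidt on $L^2(B)$. By Lemma \ref{L:liouville}, $1+\cG v$ is invertible there. Put
\begin{gather*}
\Phi=(1+\cG v)^{-1}\varphi,\qquad\Psi=\psi(1+v\cG)^{-1},\qquad\cG_v=(1+\cG v)^{-1}\cG,\\
s_c(\lambda)=\frac1{2\pi i}\int\overline\psi\,v\,\Phi\,dx,\qquad F(\lambda,v)=\ln{\det}_2(1+\cG v).
\end{gather*}
Here $\Phi$ is the Jost solution, operators act on $\psi$ from the right, and $s_c$ is the continuous scattering data of \cite[Theorem 3]{Wu21}. For regularized determinants see \cite[Chapter 9]{S05}. The determinant is real and never zero, hence positive.

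\begin{lemma}\label{L:dbar}
For $v\in C_c^\infty$, $\Phi$ has no zeros, and
\begin{equation}\label{E:dbar}
\db\Phi=s_c\overline\Phi,\qquad\db\Psi=-\overline{s_c}\,\overline\Psi,\qquad 2\pi i\,\partial\cG_v=\Phi\otimes\Psi,\qquad\db\partial F=-|s_c|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:green}, $2\pi i\,\partial\cG=\varphi\otimes\psi$ and $2\pi i\,\db\cG=-\overline\varphi\otimes\overline\psi$. Differentiating the definitions gives the first three identities, and also $2\pi i\,\partial F=\int\psi v(\Phi-\varphi)$. The last identity follows, since $\int\psi v\overline\Phi=-2\pi i\,\overline{s_c}$.

If $\Phi(x^0)=0$, then for some $c\ne0$ the solution $f=\Re(c\Phi)$ has $f=\partial_1f=0$ at $x^0$. Use $\Theta=\arg(c\varphi)$ and $x_2$ as coordinates. At infinity, $f/|c\varphi|-\cos\Theta$ and its $\Theta$-derivative tend to zero. So for large $n$, $f$ has no zeros on the sides $\Theta=\pm n\pi$ of the rectangle $|\Theta|\le n\pi$, $|x_2|\le n$, and exactly $2n$ zeros on each of the other two sides. By Angenent's theorem \cite{A88}, under this lateral condition the number of zeros is nonincreasing in $x_2$ and drops strictly at a multiple zero. This is a contradiction.
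\end{proof}

\begin{lemma}\label{L:positive}
For each $\lambda\in\CC_+$, $F(\lambda,\cdot)$ is convex and nonnegative on $C_c^\infty$.
\end{lemma}

\begin{proof}
Let $\cH_v=(1-\cH v)^{-1}\cH\ge0$ be the heat kernel of $-\cL-v$, and let $K_v=\cG_v+\cH_v$. The kernel $K_v$ solves the homogeneous equation in $x$ and its adjoint in $x'$, so it is smooth. We interpret $\cG_v(x,x)$ as $K_v(x,x)$ and define
\begin{align*}
D_v(V)&={\det}_2(1+\cG_vV)\,e^{\int K_v(x,x)V(x)dx}\\
&=\sum_{n\ge0}\frac1{n!}\int\det[\cG_v(x^i,x^j)]_{i,j\le n}\prod_{i}V(x^i)\,dx^i .
\end{align*}
We have $1+\cG(v+V)=(1+\cG v)(1+\cG_vV)$ and $K_v-K=\cH v\cH_v-\cG v\cG_v$. Also $\tr(\cH v\cH_vV)=0$, because both heat kernels vanish for $x_2<x_2'$. The product rule for $\det_2$ therefore gives
\begin{equation}\label{E:cocycle}
D_0(v+V)=D_0(v)D_v(V).
\end{equation}
In particular $D_v(V)>0$ for all real $V\in C_c^\infty$.

We claim that $\det[\cG_v(x^i,x^j)]\ge0$ for distinct points $x^1,\dots,x^n$. Let $V=\sum V_i$, with $0\ne V_i\ge0$ supported in the disc of radius $\epsilon$ about $x^i$. Let $\cH'$ equal $\cH_v$ when both arguments lie in the same disc, and $0$ otherwise. Then $K'=\cG_v+\cH'$ is smooth on these discs. Put
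\[
\mathcal T=V(1-\cH'V)^{-1}=V+V\cH'V+\cdots .
\]
Since $1+\cG_vV=(1+K'\mathcal T)(1-\cH'V)$ and $\det_2(1-\cH'V)=1$, the product rule gives $D_v(V)=\det(1+K'\mathcal T)$.

The kernel of $\mathcal T$ is a nonnegative measure, carried by pairs of points in the same disc. Given $c>0$, multiply each $V_i$ by a constant so that the $i$-th block has mass $c$. As $\epsilon\to0$, the Fredholm series and Hadamard's inequality give
\[
\det(1+K'\mathcal T)\to\det[\delta_{ij}+c\,\cG_v(x^i,x^j)].
\]
The limit is nonnegative for every $c$, and letting $c\to\infty$ proves the claim.

Now let $0\le w_1,w_2\in C_c^\infty$. By \eqref{E:cocycle} and the claim, all partial derivatives of $(t_1,t_2)\mapsto D_0(v+t_1w_1+t_2w_2)$ are nonnegative on $\RR^2$. By Bernstein's theorem in several variables \cite[Chapter 4]{B55}, this function is the Laplace transform of a positive measure, so it is log-convex. Every direction in $C_c^\infty$ has the form $w_1-w_2$. Hence $\ln D_0$ is convex, and so is $F$, which differs from it by a linear term. Finally $F(\lambda,tv)=O(t^2)$, so $F\ge0$.
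\end{proof}

By \eqref{E:green}, $K-\frac1\pi\sum_jr_j\arg(\lambda-\kappa_j)$ is continuous up to $\RR$ and vanishes there. Hence $F$ is bounded on bounded subsets of $\CC_+$ and continuous up to $\RR\setminus\{\kappa_j\}$. On $(\kappa_k,\kappa_{k+1})$ it takes the value
\[
F_k(v)=\ln{\det}_2\Big(1+\Big(-\cH+\sum_{j>k}r_j\Big)v\Big),
\]
which is convex and nonnegative by Lemma \ref{L:positive}. Outside $[\kappa_1,\kappa_M]$ its boundary value is $\ln\det_2(1-\cH v)=0$.

\begin{proposition}\label{P:sum}
For $v\in C_c^\infty$, identity \eqref{E:planch} holds with $s_c$ in place of $\ts$.
\end{proposition}

\begin{proof}
\underline{\emph{Step 1 (Asymptotics).}} Let $\lambda=i\beta$ with $\beta\to\infty$. Let $T=\cE^{-1}\cG\cE v$, and let $T_0$ be the same operator for $u_0=0$. In the proof of Proposition \ref{P:green}, $R=1+O(1/\beta)$ along the path. Therefore
\[
\|T\|_{HS}^2+\beta^2\|T-T_0\|_{HS}^2\le C\iint_{|X|,|Y|\le C}\frac{dX\,dY}{(|X|+\beta|Y|+|Y|^{1/2})^2}\le C\,\frac{\ln\beta}\beta .
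\]
Since $\ln\det_2(1+T)=-\frac12\tr T^2+O(\|T\|^3_{HS})$, we get $F(i\beta)=-\frac12\tr T_0^2+o(1/\beta)$.

Put $\widehat c(\eta,Y)=\iint e^{i\eta X}v(x+(X,Y))v(x)\,dx\,dX$. From \eqref{E:green} with $\varphi\psi=e^{\theta(x-x',\zeta)}$,
\[
-\frac12\tr T_0^2=\frac1{4\pi^2}\int_0^\infty\!\!\iint_{|l|<\beta<|k|}\widehat c(k-l,Y)\,e^{-(k^2-l^2)Y}\,dk\,dl\,dY .
\]
The region $|k-l|\ge\beta$ is negligible, because $\widehat c$ decays rapidly in $\eta$ and has compact support in $Y$. For fixed $\eta=k-l$ with $0<|\eta|<\beta$, the variable $l$ runs through an interval of length $|\eta|$. On this interval $k^2-l^2=|\eta|(2\beta+O(|\eta|))$ and $k^2-l^2\ge\beta|\eta|$. Dominated convergence gives
\begin{equation}\label{E:asym}
\beta F(i\beta)\to\frac1{8\pi^2}\int\widehat c(\eta,0)\,d\eta=\frac{\|v\|_2^2}{4\pi}.
\end{equation}

\underline{\emph{Step 2 (Riesz representation).}} The function $F$ is nonnegative and $\Delta_\lambda F=-4|s_c|^2$. Its boundary values are known, and \eqref{E:asym} excludes a term proportional to $\lambda_I$. So
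\begin{equation}\label{E:riesz}
F(\lambda)=\frac1\pi\int_\RR\frac{\lambda_IF(t)}{|\lambda-t|^2}\,dt+4\int_{\CC_+}g(\lambda,\zeta)|s_c(\zeta)|^2d\zeta,
\end{equation}
where $g(\lambda,\zeta)=\frac1{4\pi}\ln(1+4\lambda_I\zeta_I|\lambda-\zeta|^{-2})$. We have $\beta g(i\beta,\zeta)\to\zeta_I/\pi$, so $\int|s_c|^2\zeta_I\,d\zeta<\infty$ by Fatou's lemma. The mean of $\beta g(i\beta,\zeta)$ over $\beta\in[L,2L]$ is at most $C\zeta_I$, uniformly in $L$. Multiply \eqref{E:riesz} at $\lambda=i\beta$ by $4\pi\beta$, take this mean, and let $L\to\infty$. With \eqref{E:asym} this gives the identity.
\end{proof}

To pass to $v\in L^2$ we need a form of the similarity principle. Below, $r$ denotes any exponent in $(1,2)$ and $t$ any finite exponent.

\begin{lemma}\label{L:similar}
Let $\Delta'\Subset\Delta$ be discs. Let $U_n$ be smooth on $\Delta$ with $|\db U_n|\le m_n|U_n|$ and $\|m_n\|_{L^2(\Delta)}\le C_0$. Then
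\[
\|U_n\|_{W^{1,r}(\Delta')}\le C(C_0,r)\|U_n\|_{L^{3/2}(\Delta)} .
\]
Suppose also that $U_n$ is bounded in $L^{3/2}(\Delta)$ and converges weakly to $U$. Then either $U\equiv0$ or $U\ne0$ a.e. In the second case, if the $U_n$ have no zeros, $1/U_n$ is bounded in $W^{1,r}(\Delta')$ along a subsequence.
\end{lemma}

\begin{proof}
Let $\sigma_n$ be the Cauchy transform of $1_\Delta\db U_n/U_n$, the quotient being $0$ where $U_n=0$. Then $\sigma_n$ is bounded in $H^1(\Delta)$, so $e^{\pm\sigma_n}$ is bounded in $L^t$ and $W^{1,r}$ by Trudinger's inequality. The function $h_n=e^{-\sigma_n}U_n$ is holomorphic, and $\|h_n\|_{L^1}\le C\|U_n\|_{L^{3/2}}$. This gives the estimate. Along a subsequence $\sigma_n\to\sigma$ a.e.\ and $h_n\to h$ locally uniformly, so $U=e^\sigma h$. The last assertion follows from Hurwitz's theorem.
\end{proof}

\begin{theorem}\label{T:data}
Let $u_0$ be a $\mathrm{Gr}(N,M)_{\ge0}$ KP soliton and $v\in L^2$. Up to null sets of $\lambda$, there is exactly one pair $(\tP,\ts)$ with $\ts\in L^2(\CC_+,\lambda_I\,d\lambda)$ such that
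\begin{enumerate}
\item[(i)] for a.e.\ $\lambda$, $\Re\tP(\cdot,\lambda)$ and $\Im\tP(\cdot,\lambda)$ form a basis of $\cJ_\lambda(v)$, and $\tP(0,\lambda)=1$;
\item[(ii)] for each $x$, $\tP(x,\cdot)\in W^{1,r}_{\rm loc}(\CC_+)$ for all $r<2$, and $\db\tP=\ts\,(\overline{\tP}-\tP)$.
\end{enumerate}
If $v\in L^1\cap L^2$, then $\tP=\Phi/\Phi(0,\cdot)$ and $\ts=s_c\overline{\Phi(0,\cdot)}/\Phi(0,\cdot)$.
\end{theorem}

\begin{proof}
Take $v_n\in C_c^\infty$ with $v_n\to v$ in $L^2$, and let $\Phi_n$, $s_n$ be their Jost solutions and data. By Lemma \ref{L:dbar},
\[
\tP_n=\Phi_n/\Phi_n(0,\cdot),\qquad\ts_n=s_n\overline{\Phi_n(0,\cdot)}/\Phi_n(0,\cdot)
\]
satisfy (i) and (ii) for $v_n$. By Proposition \ref{P:sum}, $s_n$ and $\ts_n$ are bounded in $L^2(\lambda_I\,d\lambda)$. We pass to subsequences freely. We shall use the following observation.

\smallskip
\noindent$(\dagger)$\quad No $f\ne0$ belongs to $\cJ_\lambda(v)$ for all $\lambda$ in a disc.
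\smallskip

\noindent Indeed, $\lambda\mapsto(\lambda_R,\lambda_R^2-\lambda_I^2)$ is an open map. So such an $f$ would be $O(\cE_{\lambda_0}e^{-c|x|})$, where $\lambda_0$ is the centre of the disc. This contradicts Theorem \ref{T:plane}(i).

\underline{\emph{Step 1 (Local frames).}} Fix $\lambda_0$, and choose points $x^a,x^b$ such that $f\mapsto(f(x^a),f(x^b))$ is bijective on $\cJ_{\lambda_0}(v)$. By Theorem \ref{T:plane}(ii), this map is also bijective on $\cJ_\lambda(v)$ and $\cJ_\lambda(v_n)$ for large $n$ and $\lambda$ in a disc $\Delta$ about $\lambda_0$. We shall shrink $\Delta$ finitely many times. Let $e,e'$ and $e_n,e_n'$ be the bases dual to the two evaluations. By the same theorem, $e$ and $e'$ are continuous, and $e_n\to e$, $e_n'\to e'$ locally uniformly in $(x,\lambda)$. Write
\[
\Gamma_n=\Phi_n/\Phi_n(x^a,\cdot)=e_n+W_ne_n' .
\]
The function $W_n(\lambda)$ is never real. After exchanging the two points if necessary, $\Im W_n>0$.

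By Lemma \ref{L:dbar}, $\db\Gamma_n=\varsigma_n(\overline{\Gamma_n}-\Gamma_n)$ with $|\varsigma_n|=|s_n|$. Evaluating at $x^b$ and substituting back gives
\begin{equation}\label{E:W}
|\db W_n|=2|s_n|\Im W_n,\qquad\db e_n+W_n\db e_n'=0 .
\end{equation}

\underline{\emph{Step 2 (The $W_n$ do not degenerate).}} For $W=P+iQ$ with $Q>0$,
\[
|\nabla W|^2=2\operatorname{Jac}W+4|\db W|^2,\qquad Q^{-2}dP\wedge dQ=d(Q^{-1}dP).
\]
Integrating against the square of a cutoff $\eta$ gives
\[
\int\eta^2\frac{|\nabla W_n|^2}{(\Im W_n)^2}\le C\int\big(\eta^2|s_n|^2+|\nabla\eta|^2\big).
\]
Let $d$ be the hyperbolic distance on $\CC_+$. By Poincar\'e's inequality there are $c_n\in\CC_+$ such that $d_n=d(W_n,c_n)$ is bounded in $H^1(\Delta)$. So $e^{d_n}$ is bounded in $L^t$. Moreover $|W_n-c_n|\le e^{d_n}\Im c_n$ and $e^{-d_n}\le\Im W_n/\Im c_n\le e^{d_n}$.

Suppose $c_n\to c\in\RR$. Then $W_n\to c$ and $\db W_n\to0$ in $L^1(\Delta)$. By \eqref{E:W}, $\db(e_n+W_ne_n')=e_n'\db W_n$, so $\db(e+ce')=0$. The real function $e+ce'$ is then independent of $\lambda$, which contradicts $(\dagger)$. The case $c_n\to\infty$ reduces to this one on replacing $(e_n,e_n',W_n)$ by $(e_n',-e_n,-1/W_n)$.

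Hence $c_n$ stays in a compact subset of $\CC_+$. Thus $W_n$ is bounded in $W^{1,r}$, $1/\Im W_n$ is bounded in $L^t$, and $W_n\to W$ in $L^t$ with $\Im W>0$ a.e. By Lemma \ref{L:similar}, $\Gamma_n(x,\cdot)$ is bounded in $W^{1,r}$, locally uniformly in $x$. The same then holds for $e_n'=\Im\Gamma_n/\Im W_n$ and for $e_n$. In the limit, $\Gamma_n\to\Gamma=e+We'$ and $\db e+W\db e'=0$.

\underline{\emph{Step 3 (Normalization at the origin).}} Apply Lemma \ref{L:similar} to $\Gamma_n(0,\cdot)$, which has no zeros. There are two alternatives. Either $\Gamma(0,\cdot)\equiv0$, and then every element of $\cJ_\lambda(v)$ vanishes at $0$ for every $\lambda\in\Delta$. Or $\Gamma(0,\cdot)\ne0$ a.e., and $1/\Gamma_n(0,\cdot)$ is bounded in $W^{1,r}$. Cover $\CC_+$ by countably many such discs and take a diagonal subsequence. Overlapping discs fall under the same alternative, so all the discs do.

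To exclude the first alternative, substitute $(x_1/\beta,x_2/\beta^2)$ for $x$. This replaces $\kappa_j$ by $\kappa_j/\beta$, the point $\lambda=i\beta$ by $i$, and $v$ by a function $v^\beta$ with $\|v^\beta\|_2=\beta^{-1/2}\|v\|_2$. The constants of Section \ref{S:eigen} at $\lambda=i$ are uniform in $\beta\ge1$. For large $\beta$, the Neumann series in $L^4_1$ defines
\[
f=(1+\widehat\cG v^\beta)^{-1}\Re\big(\varphi/\varphi(0,i)\big)\in\cJ_i(v^\beta),
\]
and \eqref{E:local} gives $f(0)=1+O(\beta^{-1/2})\ne0$. So the second alternative holds everywhere.

Consequently $\tP_n(x,\cdot)$ is bounded in $W^{1,r}_{\rm loc}$, locally uniformly in $x$. It converges in $L^t_{\rm loc}$ to $\tP=\Gamma/\Gamma(0,\cdot)$. If $\ts$ is a weak limit of $\ts_n$, then $(\tP,\ts)$ satisfies (i) and (ii).

\underline{\emph{Step 4 (Uniqueness).}} Fix $x$ and let $U_n=\partial e_n'(x,\cdot)$. By \eqref{E:W}, $\db e_n=-W_n\overline{U_n}$ and $\partial e_n=-\overline{W_n}U_n$. Equality of the mixed derivatives gives
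\[
(W_n-\overline{W_n})\,\db U_n=\overline{\partial W_n}\,U_n-\partial W_n\,\overline{U_n}.
\]
Since $\partial W_n/\Im W_n$ is bounded in $L^2$, Lemma \ref{L:similar} shows that $\partial e'(x,\cdot)$ is either identically zero or nonzero a.e. By $(\dagger)$, it is nonzero a.e.\ for some $x$.

Let $(\Phi',s')$ satisfy (i) and (ii). On $\Delta$ we have $\Phi'=ce+c'e'$, with $c=\Phi'(x^a,\cdot)$ and $c'=\Phi'(x^b,\cdot)$. Equation (ii) at $x$, $x^a$ and $x^b$ gives $c\,\db e+c'\db e'=0$, that is, $(c'-cW)\db e'=0$. Hence $c'=cW$ a.e.\ and $\Phi'=c\Gamma$. The normalization at $0$ gives $\Phi'=\tP$. Then $s'=\ts$, because $\Im\tP(\cdot,\lambda)\ne0$.

Finally, if $v\in L^1\cap L^2$, let $v_n\to v$ in both norms. By Theorem \ref{T:plane}(iii), $\Phi_n\to\Phi$ locally uniformly. The functions $\Phi_n/\cE$ are uniformly bounded by Lemma \ref{L:invert} and \eqref{E:local}, so $s_n\to s_c$ pointwise. Thus $\Phi=\Phi(0,\cdot)\tP$, so $\Phi(0,\cdot)\ne0$ a.e., and the stated formulas follow.
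\end{proof}

\begin{definition}
The {\bf forward scattering transform} on $L^2$ is $\mathcal S(v)=\ts$.
\end{definition}

\section{The Plancherel identity}\label{S:planch}

So far $\mathcal S(v)$ has been obtained only as a weak limit, which could lose norm. The key to excluding this is that a compactly supported change of $v$ changes $s_c$ by a term which, after normalization, is locally precompact in $\lambda$. Any local loss is therefore controlled by the tail of $v$, which is small.

\begin{theorem}\label{T:planch}
Let $u_0$ be a $\mathrm{Gr}(N,M)_{\ge0}$ KP soliton. The map $\mathcal S:L^2(\RR^2)\to L^2(\CC_+,\lambda_I\,d\lambda)$ is norm continuous. Each $F_k$ extends to a nonnegative, convex, locally Lipschitz function on $L^2(\RR^2)$. Identity \eqref{E:planch} holds for every real $v\in L^2(\RR^2)$.
\end{theorem}

\begin{proof}
Let $v_n\in C_c^\infty$ converge to $v$ in $L^2$, and keep the notation of the last proof. We show that a subsequence of $\ts_n$ converges to $\ts$ in norm.

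\underline{\emph{Step 1 (Local compactness).}} Fix $\epsilon>0$ and a disc $\Delta$ as above. Choose $w\in C_c^\infty$ with $\|v-w\|_2<\epsilon$, and a disc $B$ containing its support. Put $v_n^0=v_n-w$, with data $s_n^0$ and adjoint solution $\Psi_n^0$. The resolvent identity gives
\[
s_n-s_n^0=\frac1{2\pi i}\int\overline{\Psi_n^0}\,w\,\Phi_n\,dx,\qquad\Psi_n^0=\Psi_n(1+w\cG_{v_n^0}).
\]
Therefore, with $X_n=\Phi_n(0,\cdot)\Psi_n^0$,
\begin{equation}\label{E:split}
\ts_n=s_n^0\,\frac{\overline{\Phi_n(0,\cdot)}}{\Phi_n(0,\cdot)}+\mathfrak t_n,\qquad \mathfrak t_n=\frac1{2\pi i}\int_B\overline{X_n}\,w\,\tP_n\,dx .
\end{equation}
By Proposition \ref{P:sum}, the first term has norm at most $\epsilon/4$ for large $n$. We claim that $\mathfrak t_n$ is precompact in $L^2_{\rm loc}(\Delta)$.

By Lemma \ref{L:invert} and \eqref{E:local}, the operators $\cG_{v_n}$ and $\cG_{v_n^0}$ map $L^2(B)$ to $C(\overline B\cup\{0\})$, with norms bounded uniformly in $n$ and $\lambda\in\Delta$. So the real function $k_n(x,\lambda)=\cG_{v_n}(0,x,\lambda)$ satisfies $\|k_n(\cdot,\lambda)\|_{L^2(B)}\le C$. By \eqref{E:dbar},
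\[
2\pi i\,\partial k_n=\Phi_n(0,\cdot)\Psi_n,\qquad|\Delta_\lambda k_n|\le4|s_n||\nabla_\lambda k_n| .
\]
Multiply $\Delta_\lambda k_n$ by $\eta^2k_n$, where $\eta\in C_c^\infty(\Delta)$, and integrate by parts. This gives
\[
\int_B\int\eta^2|\nabla_\lambda k_n|^2\,d\lambda\,dx\le C\int\big(\eta^2|s_n|^2+|\nabla\eta|^2\big)\|k_n\|^2_{L^2(B)}\,d\lambda\le C .
\]
Hence $X_n=2\pi i\,(\partial k_n)(1+w\cG_{v_n^0})$ is bounded in $L^2(B\times\Delta')$ for each $\Delta'\Subset\Delta$.

By \eqref{E:dbar} again, $|\db X_n|\le(|s_n|+|s_n^0|)|X_n|$. Lemma \ref{L:similar}, applied for each $x$, bounds $X_n$ in $L^2(B;W^{1,r}_{\rm loc}(\Delta))$. Also $\tP_n(x,\cdot)$ is bounded in $W^{1,r}_{\rm loc}$ uniformly for $x\in B$. Taking $r=7/4$, we find that $\mathfrak t_n$ is bounded in $W^{1,3/2}_{\rm loc}(\Delta)$. Rellich's theorem proves the claim.

Since $\epsilon$ is arbitrary, \eqref{E:split} shows that $\ts_n$ is totally bounded in $L^2_{\rm loc}(\Delta)$. Hence $\ts_n\to\ts$ in $L^2_{\rm loc}(\CC_+)$.

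\underline{\emph{Step 2 (No loss at the real axis or at infinity).}} Convex functionals on $C_c^\infty$ with values between $0$ and $C\|v\|_2^2$ are Lipschitz on bounded sets for the $L^2$ norm, with constants depending only on $C$ and the set. By Proposition \ref{P:sum} this applies to each $F_k$, which therefore extends to $L^2$ as stated.

For $v'\in C_c^\infty$ with data $s'$, and for $R>\max|\kappa_j|$, integration of \eqref{E:riesz} gives
\begin{align*}
\int_\RR F(t+i\epsilon,v')\,dt&=\int_\RR F(t,v')\,dt+4\int\min(\epsilon,\zeta_I)\,|s'|^2d\zeta,\\
2R\int_0^\pi F(Re^{i\vartheta},v')\sin\vartheta\,d\vartheta&=\int_\RR F(t,v')\,dt+4\int\zeta_I\min\Big(1,\frac{R^2}{|\zeta|^2}\Big)|s'|^2d\zeta .
\end{align*}
Here we used that $\min(\epsilon,\zeta_I)$ and $\zeta_I\min(1,R^2/|\zeta|^2)$ are the Green potentials of the measures appearing on the left. The left sides are convex in $v'$ by Lemma \ref{L:positive}. They lie between $0$ and $\frac14\|v'\|_2^2$ by Proposition \ref{P:sum}. Using that proposition once more, we see that the functionals
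\[
v'\mapsto\int\min(\epsilon,\zeta_I)|s'|^2d\zeta,\qquad v'\mapsto\int\zeta_I\Big(1-\frac{R^2}{|\zeta|^2}\Big)_+|s'|^2d\zeta
\]
are Lipschitz on bounded sets, uniformly in $\epsilon$ and $R$. For each $v'$ they tend to zero as $\epsilon\to0$ and $R\to\infty$. So they do so uniformly on the precompact set $\{v_n\}$. Hence the mass of $\zeta_I|\ts_n|^2$ on $\{\zeta_I<\epsilon\}\cup\{|\zeta|>2R\}$ is small uniformly in $n$.

\underline{\emph{Step 3 (Conclusion).}} By Steps 1 and 2, $\ts_n\to\ts$ in $L^2(\lambda_I\,d\lambda)$ along a subsequence. The limit is unique by Theorem \ref{T:data}, so the whole sequence converges. This holds for every sequence in the dense subspace $C_c^\infty$ that converges in $L^2$, so $\mathcal S$ is continuous. Passing to the limit in Proposition \ref{P:sum} gives \eqref{E:planch}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABF83} M. J. Ablowitz, D. Bar Yaacov, A. S. Fokas, On the inverse scattering transform for the Kadomtsev-Petviashvili equation, Stud. Appl. Math. 69 (1983), 135--143.
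\bibitem{A88} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{B55} S. Bochner, Harmonic Analysis and the Theory of Probability, Univ. of California Press, 1955.
\bibitem{BP12} M. Boiti, F. Pempinelli, A. K. Pogrebkov, Green's function of heat operator with pure soliton potential, arXiv:1201.0152.
\bibitem{BP14} M. Boiti, F. Pempinelli, A. K. Pogrebkov, IST of KPII equation for perturbed multisoliton solutions, arXiv:1212.6793.
\bibitem{BU97} R. M. Brown, G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, Comm. Partial Differential Equations 22 (1997), 1009--1027.
\bibitem{C26} X. Chen, Scattering for the KP-II equation, arXiv:2610.13753.
\bibitem{G97} P. G. Grinevich, Nonsingularity of the direct scattering transform for the KP II equation with a real exponentially decaying-at-infinity potential, Lett. Math. Phys. 40 (1997), 59--73.
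\bibitem{KM59} S. Karlin, J. McGregor, Coincidence probabilities, Pacific J. Math. 9 (1959), 1141--1164.
\bibitem{KT07} M. Katori, H. Tanemura, Noncolliding Brownian motion and determinantal processes, arXiv:0705.2460.
\bibitem{KS03} R. Killip, B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, Ann. of Math. 158 (2003), 253--321.
\bibitem{K17} Y. Kodama, KP Solitons and the Grassmannians, Springer, 2017.
\bibitem{LSU68} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, AMS, 1968.
\bibitem{NRT20} A. Nachman, I. Regev, D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey-Stewartson equation and to the inverse boundary value problem of Calder\'on, Invent. Math. 220 (2020), 395--451.
\bibitem{S05} B. Simon, Trace Ideals and Their Applications, 2nd ed., AMS, 2005.
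\bibitem{SW58} E. M. Stein, G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, J. Math. Mech. 7 (1958), 503--514.
\bibitem{V62} I. N. Vekua, Generalized Analytic Functions, Pergamon, 1962.
\bibitem{W87} M. V. Wickerhauser, Inverse scattering for the heat operator and evolutions in $2+1$ variables, Comm. Math. Phys. 108 (1987), 67--89.
\bibitem{Wu21} D. Wu, The direct scattering problem for perturbed Kadomtsev-Petviashvili multi line solitons, arXiv:2104.05210.
\bibitem{Wu24} D. Wu, The inverse scattering theory of Kadomtsev Petviashvili II equations, arXiv:2408.07868.
\bibitem{Wu25} D. Wu, Stability of Kadomtsev-Petviashvili multi-line solitons, Nonlinearity 38 (2025); arXiv:2205.07432.
\bibitem{ZF71} V. E. Zakharov, L. D. Faddeev, Korteweg-de Vries equation: a completely integrable Hamiltonian system, Funct. Anal. Appl. 5 (1971), 280--287.
\end{thebibliography}

\end{document}
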